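\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ot}{\otimes}
\newcommand{\Lt}{\otimes^{\mathrm L}}
\newcommand{\rp}{/\!\!/p}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fJ}{\mathfrak J}
\DeclareMathOperator{\Hom}{Hom}
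\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Periodicity and rigidity for divided power algebras]{Periodicity and rigidity in the Quillen homology of divided power algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the difference between the Quillen homology of a divided power ring and the Andr\'e--Quillen homology of its underlying ring. It is governed by one complex, which satisfies a Frobenius-twisted periodicity of period two. We deduce the divided power form of Quillen's conjecture on the cotangent complex, in equal and mixed characteristic, and in a rigid form. For a local map of noetherian divided power rings, essentially of finite type and of finite flat dimension, a single vanishing homology group in degree at least $3$ forces a complete intersection of an explicit kind. The bound $3$ is optimal at every prime. For finitely presented $\Gamma(\Com)$-algebras over a field of characteristic $p$, Quillen cohomology vanishes in one degree at least $2$ exactly when the underlying ring is a truncated polynomial algebra.
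\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vanishing of Andr\'e--Quillen homology detects the structure of a ring. Quillen conjectured \cite[5.6]{Qui70}, and Avramov proved \cite{Avr99}, that a map of noetherian rings of finite flat dimension is locally a complete intersection if its cotangent complex has finite flat dimension. Briggs and Iyengar \cite{BI23} showed that vanishing in one degree suffices. Quillen's construction makes sense for any algebraic structure, and each time it raises two questions: how is the homology computed, and what does its vanishing mean? This article addresses both for commutative algebras with divided powers.

\subsubsection*{Divided power algebras}

Quillen cohomology of divided power algebras was studied by Dokas \cite{Dok09,Dok23}. Dokas, Frankland and Ikonicoff \cite{DFI24} extended it to Fresse's $\Gamma(\mathcal P)$-algebras \cite{Fre00}, and constructed a comparison map to the cohomology of the underlying $\mathcal P$-algebra. For the operad $\Com$, Beck modules and K\"ahler differentials are well understood; Kmail, Kozak and Miller \cite{KKM} describe them over any ground ring, following Roby and Dokas. To our knowledge, the kernel and cokernel of the comparison map have not been described in higher degrees, and no vanishing theorem of Avramov's type has been proved.

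\subsubsection*{Divided power rings}

Crystalline cohomology uses rings $A$ with divided powers on an ideal $J$, called PD rings \cite{BO78}. A map of PD rings has a divided power cotangent complex $L^{\pd}_{A/R}$. Brantner and Taelman \cite[\S4.4]{BT24} developed it for use in deformation theory, building on the animated PD rings of Mao \cite{Mao21}. The Frobenius of $A/p$ factors through $A/(J,p)$. This factorisation is familiar from the conjugate filtration on PD envelopes \cite{Bha12}, and it underlies everything below.

\subsection*{Outline and main results}

Sections~\ref{sec:AQ} and~\ref{sec:PD} contain background. The remaining sections form three parts.

\textbf{Part I. General theory.} Let $(R,I)\to(A,J)$ be a map of PD rings, with quotients $\bar R$ and $\bar A$. Write $A\rp$ for the derived reduction modulo $p$, $\varphi$ for Frobenius, and $\psi\colon\bar A\rp\to A\rp$ for the factorisation above. The complex
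\[
N_{A/R}=\fib\big(\bar A\Lt_A L_{A/R}\to L_{\bar A/\bar R}\big)
\]
involves only ordinary cotangent complexes. In Section~\ref{sec:tri} we construct a complex $Q_{A/R}$ of derived indecomposables and prove:

\begin{theo*}[See Theorem~\ref{thm:tri}]
For every map of PD rings over $\Z_{(p)}$, there are natural exact triangles
\[
\psi^*Q_{A/R}\to L_{A/R}\to L^{\pd}_{A/R},
\qquad
\varphi^*Q_{A/R}[1]\to N_{A/R}\rp\to Q_{A/R}.
\]
\end{theo*}

The second triangle has the shape of Connes' periodicity sequence. Section~\ref{sec:frob} proves a splitting result for complexes with a Frobenius operator. Section~\ref{sec:ci} introduces \emph{PD complete intersections}: these are the maps for which $\bar A$ is cut out by a regular sequence $x_1,\dots,x_r,f_1,\dots,f_s$, and $A$ by the regular sequence formed by the $x_i^p-p!\,\gamma_p(x_i)$ and the $f_j$. Our main result is in Section~\ref{sec:rigid}.

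\begin{theo*}[See Theorem~\ref{thm:main}]
Let $R\to A$ be a local map of noetherian local PD rings, essentially of finite type, where $A$ has residue field $\ell$ of characteristic $p$. Suppose that $R\to A$ and $\bar R\to\bar A$ have finite flat dimension. The following are equivalent:
\begin{enumerate}
\item $\pi_n(\ell\Lt_AL^{\pd}_{A/R})=0$ for some $n\ge3$;
\item $\pi_n(\ell\Lt_AL^{\pd}_{A/R})=0$ for all $n\ge2$;
\item $R\to A$ is a PD complete intersection.
\end{enumerate}
\end{theo*}

For $I=J=0$ this is the theorem of Briggs and Iyengar in degrees $n\ge 3$. Their criterion for complete intersections is an input to our proof.

\textbf{Part II. The operad $\Com$.} Sections~\ref{sec:Com} and~\ref{sec:Comrigid} treat the Quillen (co)homology of \cite{DFI24}, with coefficients in arbitrary Beck modules. We show that the cotangent complex $\LL_A$ of a $\Gamma(\Com)$-algebra, as a complex of $A$-modules, does not depend on the divided powers. Two long exact sequences describe the comparison with Andr\'e--Quillen cohomology (Theorem~\ref{thm:coh}). We then obtain:

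\begin{theo*}[See Theorem~\ref{thm:Comrigid}]
Let $A$ be a finitely presented $\Gamma(\Com)$-algebra over a field $\F$ of characteristic $p$, and let $n\ge2$. Then $\HQ^n(A;-)=0$ if and only if the underlying augmented algebra has the form $\F[Y]/(y^p: y\in Y)$.
\end{theo*}

\textbf{Part III. Examples.} Section~\ref{sec:ex} shows that the main theorem fails for $n=2$ at every prime, and that the hypothesis on $\bar R\to\bar A$ is needed. It also shows that the canonical divided powers on $(p)\subset\Z_{(p)}$ produce a copy of $\F_p$ in every odd degree.

We do not treat operads other than $\Com$. Outside the setting of Part II, our rigidity results require noetherian rings.

\subsection*{Conventions and notations}

We fix a prime $p$ and put $\La=\Z_{(p)}$. Rings are commutative $\La$-algebras, except for the enveloping algebras of Part II. Complexes are graded homologically, $\pi_n$ denotes homology, and $M$ is \emph{$m$-connective} if $\pi_iM=0$ for $i<m$. Modules over a simplicial ring are considered in its derived category, and pullbacks such as $\varphi^*$ are derived. Over a noetherian simplicial ring, a module is \emph{almost perfect} if it is bounded below with finitely generated homology; this property is stable under base change \cite[\S7.2.4]{Lur17}. For a vector space $V$ in characteristic $p$, we write $V^{(1)}=\varphi^*V$. It has the same dimension as $V$.

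\section{Preliminaries on Andr\'e--Quillen homology}\label{sec:AQ}

Let $R\to A$ be a local map of noetherian local rings, essentially of finite type, and let $\ell$ be the residue field of $A$. A \emph{presentation} is a surjection $B\to A$ of $R$-algebras, where $(B,\fn)$ is a localisation of a finitely generated polynomial $R$-algebra at a prime. Let $\fa$ be its kernel. The map $R\to A$ is a \emph{complete intersection} if $\fa$ is generated by a regular sequence.

We use the following facts \cite{And74,Qui70,Avr99}. The complex $L_{A/R}$ is almost perfect. Writing $D_n(A/R;\ell)=\pi_n(\ell\Lt_AL_{A/R})$, we have $D_1(A/B;\ell)=\fa/\fn\fa$. The map is a complete intersection if and only if $D_n(A/R;\ell)=0$ for all $n\ge2$. If $A$ has finite flat dimension over $R$, then it has finite projective dimension over $B$.

\begin{theo}[{\cite[Theorem C]{BI23}}]\label{thm:BI}
Let $B\to A$ be a surjective local map of noetherian local rings, of finite projective dimension. Let $\mathrm{HH}^*(A/B;\ell)$ act on $\Ext_A^*(L_{A/B},\ell)$ by the characteristic action, that is, by Yoneda composition through $\Ext_A^*(\ell,\ell)$. If $\mathrm{HH}^{\ge i}(A/B;\ell)$ annihilates $\Ext^1_A(L_{A/B},\ell)$ for some $i$, then $B\to A$ is a complete intersection.
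\end{theo}

As Briggs and Iyengar observe, the hypothesis holds when the classes of degree one factor through a perfect complex. We will use this in the following form.

\begin{coro}\label{cor:BI}
Suppose that $A$ has finite flat dimension over $R$. Let $n\ge2$, and let $K'\oplus K''\to L_{A/R}\to G$ be an exact triangle such that:
\begin{enumerate}[label=(\alph*)]
\item $G$ is connective and almost perfect, and $\pi_n(\ell\Lt_AG)=0$;
\item $K'$ is perfect, and $\pi_iK'=0$ for $i\ge n$;
\item $K''$ is $\max(2,n-1)$-connective.
\end{enumerate}
Then $R\to A$ is a complete intersection. In particular, this is so if $D_n(A/R;\ell)=0$.
\end{coro}

\begin{proof}
The minimal free model of $G$ is zero in degree $n$. Thus $G=G'\oplus G''$, where $G'$ consists of finite free modules in degrees less than $n$, and $G''$ is $(n+1)$-connective. For degree reasons, every map $G''\to K'[1]$ or $G'\to K''[1]$ vanishes. Hence $L_{A/R}\simeq W'\oplus W''$, where $W'=\fib(G'\to K'[1])$ is perfect and $W''=\fib(G''\to K''[1])$ is $2$-connective.

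For a presentation $B\to A$, the complex $L_{A/B}$ is the cone of a map $A^r\to L_{A/R}$, whose component in $W''$ is zero. So $L_{A/B}\simeq W\oplus W''$ with $W$ perfect. Every map $L_{A/B}\to\ell[1]$ factors through $W$, and $\Ext^i_A(W,\ell)=0$ for large $i$. Theorem~\ref{thm:BI} applies. For the last claim, take $K'=K''=0$.
\end{proof}

\section{Recollections on divided power rings}\label{sec:PD}

For a PD ring $(A,J)$, put $\bar A=A/J$ and $\delta=(p-1)!\,\gamma_p\colon J\to J$. For $a\in A$ and $x,y\in J$, we have
\begin{equation}\label{eq:delta}
p\,\delta(x)=x^p,\qquad \delta(ax)=a^p\delta(x),\qquad \delta(x+y)=\delta(x)+\delta(y)+w(x,y),
\end{equation}
where $w$ is the integral polynomial $((x+y)^p-x^p-y^p)/p$. The first identity shows that $a\mapsto a^p$ induces a ring map $\psi\colon\bar A/p\to A/p$.

A \emph{PD polynomial algebra} is a ring $P=\La[T]\langle X\rangle$, for sets $T$ and $X$, with the PD ideal generated by $X$. For $x\in X$ put $x_j=\delta^j(x)$. Then
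\begin{equation}\label{eq:pres}
P=\La[T]\,[x_j : x\in X,\ j\ge0]\,/\,(x_j^p-p\,x_{j+1}).
\end{equation}
Indeed, the monomials with exponents less than $p$ span the right-hand side over $\La[T]$, and $\prod_j x_j^{a_j}$ is a unit multiple of $\gamma_n(x)$ when $n=\sum a_jp^j$ is the base $p$ expansion. Each relation is monic in $x_j$, so $P$ is a filtered colimit of complete intersections, and $L_{P/\La}$ is the two-term Jacobian complex of \eqref{eq:pres}.

Write $\Om_P=\Om_{P/\La}$, and let $\Om^{\pd}_P$ be its quotient by the relations $d\gamma_n(y)=\gamma_{n-1}(y)\,dy$, for $y$ in the PD ideal. It is free on the $dt$ and the $dx$, for $t\in T$ and $x\in X$.

The comonad $(A,J)\mapsto\La[A]\langle J\rangle$ gives a functorial simplicial resolution $(P_\bullet,J_\bullet)\to(A,J)$ by PD polynomial algebras. The maps $P_\bullet\to A$ and $J_\bullet\to J$ are weak equivalences, hence so is $\bar P_\bullet\to\bar A$. We identify modules over $A$ and $\bar A$ with modules over these resolutions. We put
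\[
A\rp=P_\bullet/p,\qquad \bar A\rp=\bar P_\bullet/p .
\]
These are models of $A\Lt_\La\F_p$ and $\bar A\Lt_\La\F_p$, so they have no homotopy above degree $1$. We obtain $\psi\colon\bar A\rp\to A\rp$, whose composite with $A\rp\to\bar A\rp$ is $\varphi$. For an $\bar A$-module $M$, let $M\rp$ be its base change to $\bar A\rp$.

\begin{defi}
Put $L^{\pd}_{A/\La}=\Om^{\pd}_{P_\bullet}$. For a map of PD rings $R\to A$, the \textbf{divided power cotangent complex} $L^{\pd}_{A/R}$ is the cone of $A\Lt_RL^{\pd}_{R/\La}\to L^{\pd}_{A/\La}$.
\end{defi}

By transitivity, this is the complex of \cite[\S4.4]{BT24}. There are natural maps $L_{A/R}\to L^{\pd}_{A/R}$ and $\bar A\Lt_AL^{\pd}_{A/R}\to L_{\bar A/\bar R}$. We put
\[
N_{A/R}=\fib\big(\bar A\Lt_AL_{A/R}\to L_{\bar A/\bar R}\big),\qquad
C_{A/R}=\fib\big(\bar A\Lt_AL^{\pd}_{A/R}\to L_{\bar A/\bar R}\big).
\]

\section{Comparison of cotangent complexes}\label{sec:tri}

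We begin with a PD polynomial algebra $(P,J)$. Put
\[
Q(P)=J/(J^2+pJ),\qquad C(P)=\ker(\bar P\ot_P\Om_P^{\pd}\to\Om_{\bar P}),
\]
and define $\theta\colon J\to\Om_P$ by $\theta(y)=d\delta(y)-y^{p-1}dy$.

\begin{lemm}\label{lem:free}
The $\bar P/p$-module $Q(P)$ and the $\bar P$-module $C(P)$ are free. We have $L_{P/\La}\simeq\Om_P$ and $N_{P/\La}\simeq J/J^2$. The maps $\theta$ and $\delta$ induce exact sequences
\begin{gather}
0\to\psi^*Q(P)\to\Om_P\to\Om_P^{\pd}\to0,\label{eq:free1}\\
0\to\varphi^*Q(P)\to J/J^2\to C(P)\to0,\label{eq:free2}
\end{gather}
which are natural for all PD maps between PD polynomial algebras. The image of $\varphi^*Q(P)$ is the $p$-torsion submodule of $J/J^2$.
\end{lemm}

\begin{proof}
By \eqref{eq:pres}, the module $J/J^2$ is the sum of the $\bar P\,x_0$ and of the $(\bar P/p)\,x_j$ for $j\ge1$. So $Q(P)$ is free on all the $x_j$.

Differentiating \eqref{eq:delta} shows that $\theta$ is additive, that $p\,\theta(y)=0$, and that
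\[
\theta(ay)=a^p\theta(y)+a^{p-1}\big(p\,\delta(y)-y^p\big)\,da=a^p\theta(y).
\]
If $a\in J+pP$ then $a^p\in pP$, so $\theta(ay)=0$. Hence $\theta$ induces a natural $P$-linear map $\psi^*Q(P)\to\Om_P$.

The free $P$-module on the $dt$ and the $dx_j$ also has a basis formed by the $dt$, the $dx_0$ and the elements $dx_{j+1}-x_j^{p-1}dx_j$, which lift the $\theta(x_j)$. The differential of the relation $x_j^p-p\,x_{j+1}$ is $-p$ times this last element. So the Jacobian map is injective, $L_{P/\La}\simeq\Om_P$, and
\[
\Om_P=\bigoplus_t P\,dt\ \oplus\ \bigoplus_x P\,dx\ \oplus\ \bigoplus_{x,j}(P/p)\,\theta(x_j).
\]
As $\theta(J)$ maps to zero in $\Om_P^{\pd}$, this proves \eqref{eq:free1}.

Since $\bar P$ has no $p$-torsion, $\bar P\Lt_P\Om_P$ is discrete. The kernel of its surjection onto $\Om_{\bar P}$ is $J/J^2$, and $\theta(y)$ becomes the class of $\delta(y)$ there. The remaining claims can be read off from the decomposition of $\Om_P$.
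\end{proof}

\begin{defi}
Put $Q_{A/\La}=Q(P_\bullet)$, a module over $\bar A\rp$. The complex of \textbf{derived indecomposables} $Q_{A/R}$ is the cone of the map from the base change of $Q_{R/\La}$ to $Q_{A/\La}$.
\end{defi}

\begin{theo}\label{thm:tri}
For every map of PD rings $R\to A$, the complex $Q=Q_{A/R}$ is connective, and there are natural exact triangles
\begin{gather}
\psi^*Q\longrightarrow L_{A/R}\longrightarrow L^{\pd}_{A/R},\label{eq:T1}\\
\varphi^*Q[1]\longrightarrow N_{A/R}\rp\longrightarrow Q,\label{eq:T2}\\
\varphi^*Q\xrightarrow{\ F\ }Q\longrightarrow C_{A/R}\rp.\label{eq:T3}
\end{gather}
The first is over $A$ and the other two are over $\bar A\rp$. The map $F$ is induced by $\delta$, and the composite $N_{A/R}\rp\to Q\to C_{A/R}\rp$ is the natural map.
\end{theo}

\begin{proof}
Suppose first that $R=(\La,0)$, and apply Lemma~\ref{lem:free} to $P_\bullet$. The ordinary cotangent complex commutes with geometric realisation. Hence $\Om_{P_\bullet}$, $J_\bullet/J_\bullet^2$ and $C(P_\bullet)$ represent $L_{A/\La}$, $N_{A/\La}$ and $C_{A/\La}$. Since $Q(P_\bullet)$ is levelwise free, its levelwise pullbacks are the derived ones.

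Now \eqref{eq:free1} gives \eqref{eq:T1}. The sequence \eqref{eq:free2} is split as a sequence of modules, so its reduction modulo $p$ is exact and gives \eqref{eq:T3}. Finally, the complex $(J/J^2)\Lt_{\bar P}\bar P/p$, formed with a functorial free resolution, has $\pi_0=Q(P)$, $\pi_1=\varphi^*Q(P)$, and no other homology. Its truncation triangle gives \eqref{eq:T2}. The claim on the composite holds levelwise.

These constructions are functorial in $A$, and $\psi$ and $\varphi$ are natural. The general case follows by taking the cones of the maps from the base changes of the triangles for $R$.
\end{proof}

\begin{coro}\label{cor:finite}
\begin{enumerate}
\item If $N_{A/R}=0$, then $Q_{A/R}=0$ and $L^{\pd}_{A/R}\simeq L_{A/R}$.
\item If $R\to A$ is a map of noetherian rings, essentially of finite type, then $Q_{A/R}$ and $L^{\pd}_{A/R}$ are almost perfect.
\end{enumerate}
\end{coro}

\begin{proof}
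(1) By \eqref{eq:T2} we have $Q\simeq\varphi^*Q[2]$, so $Q$ is $m$-connective for every $m$.

(2) Suppose that $\pi_iQ$ is finitely generated for $i<m$. Then $Q$ receives a map from a perfect module with $m$-connective cone, so $\pi_i\varphi^*Q$ is also finitely generated for $i<m$. The complex $N_{A/R}$ is almost perfect. The exact sequence $\pi_m(N_{A/R}\rp)\to\pi_mQ\to\pi_{m-2}\varphi^*Q$ shows that $\pi_mQ$ is finitely generated. So $Q$ is almost perfect, and \eqref{eq:T1} gives the rest.
\end{proof}

\section{Modules with a Frobenius operator}\label{sec:frob}

In this section, $S$ is a simplicial $\F_p$-algebra with $\pi_iS=0$ for $i\ge2$. For an $S$-module $M$, we put $M_0=\pi_0S\Lt_SM$. The first lemma rests on the known vanishing of Frobenius on higher homotopy groups \cite[\S11]{BS17}.

\begin{lemm}\label{lem:frob}
The unit map $M\to\varphi^*M$ factors through $M_0$. The resulting composite $M_0\to\varphi^*M\to(\varphi^*M)_0=\varphi^*(M_0)$ is the unit map for the Frobenius of $\pi_0S$.
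\end{lemm}

\begin{proof}
Multiplication induces a group homomorphism $\pi_1S\times\pi_1S\to\pi_1S$ which vanishes on both factors, hence is zero. Writing $z^p=z\cdot z^{p-1}$, we see that $\varphi$ kills $\pi_1S$. A map of $S$-modules $\pi_1S[1]\to\varphi_*S$ is determined by its effect on $\pi_1$, as the target has no higher homotopy. So the $S$-linear map $\varphi\colon S\to\varphi_*S$ factors through $\pi_0S$. The induced endomorphism of $\pi_0S$ is its Frobenius. Now tensor with $M$.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that $\pi_0S$ is a noetherian local ring with residue field $\ell$, and that $\pi_1S$ is finitely generated. Let $M$ be a connective almost perfect $S$-module with a map $F\colon\varphi^*M\to M$. Let $m\ge1$, and suppose that $\ell\Lt_SF$ is bijective on $\pi_m$ and $\pi_{m+1}$. Then $M\simeq M'\oplus M''$, where $M'$ is built from finitely many cells $S[j]$ with $0\le j<m$, and $M''$ is $m$-connective.
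\end{prop}

\begin{proof}
Choose a minimal cell structure on $M$, with skeleta $M^{\le j}$. Thus $M^{\le j}/M^{\le j-1}$ is a finite sum of copies of $S[j]$, the quotient $M/M^{\le j}$ is $(j+1)$-connective, and the attaching maps vanish after tensoring with $\ell$. Put $M'=M^{\le m-1}$ and $X=M^{\le m+1}/M'$, with boundary map $\partial\colon X\to M'[1]$. By minimality, $\ell\Lt_S\partial=0$.

It is enough to prove that $\partial=0$. For then the boundary map $M/M'\to M'[1]$ factors through $M/M^{\le m+1}$, which is $(m+2)$-connective, whereas $M'[1]$ has no homology above degree $m+1$.

By connectivity, $F$ lifts compatibly to the skeleta $M^{\le m+1}$ and $M'$. We get maps $F'\colon\varphi^*M'\to M'$ and $F_X\colon\varphi^*X\to X$ with $\partial\circ F_X=F'[1]\circ\varphi^*\partial$. The hypothesis says that $\ell\Lt_SF_X$ is an equivalence, so $F_X$ is one by Nakayama's lemma.

Let $Y=\mathrm{RHom}_S(X,M'[1])$. It has finitely many cells, all in degrees at most $0$. Composition with $F'[1]$ and $F_X^{-1}$ defines an $S$-linear map $\tau\colon\varphi^*Y\to Y$, and in $\pi_0Y$ we have
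\begin{equation}\label{eq:fixed}
\partial=\tau(\varphi^*\partial).
\end{equation}
Represent $Y_0$ by a complex of finite free $\pi_0S$-modules in degrees at most $0$. Then $\pi_0Y_0$ is a submodule of the term of degree $0$, so the image of $\partial$ is a vector $y$. Its coordinates lie in the maximal ideal $\mathfrak m$, since $\ell\Lt_S\partial=0$. Equation \eqref{eq:fixed} gives $y=Uy^{[p]}$ for some matrix $U$, where $y^{[p]}$ is obtained by raising the coordinates to the power $p$. Hence the coordinates of $y$ lie in $\mathfrak m^{p^k}$ for all $k$, and $y=0$ by Krull's intersection theorem.

Lemma~\ref{lem:frob}, applied to $Y$, now gives $\varphi^*\partial=0$. By \eqref{eq:fixed}, $\partial=0$.
\end{proof}

\section{Divided power complete intersections}\label{sec:ci}

In this section, $(R,I)\to(A,J)$ is a local map of noetherian local PD rings, essentially of finite type, and the residue field $\ell$ of $A$ has characteristic $p$. The PD ideals are proper, since $1=p\,\delta(1)$ is impossible. We denote by
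\[
D_n,\quad \bar D_n,\quad E_n,\quad N_n,\quad C_n,\quad Q_n,\quad K_n
\]
the homology with coefficients in $\ell$ of the complexes
\[
L_{A/R},\quad L_{\bar A/\bar R},\quad L^{\pd}_{A/R},\quad N_{A/R},\quad C_{A/R},\quad Q_{A/R},\quad \psi^*Q_{A/R}.
\]
The tensor product is taken over $\bar A\rp$ for $Q_n$, and over $A$ for $K_n$. All these spaces are finite dimensional, by Corollary~\ref{cor:finite}. We put $q_n=\dim Q_n$.

\begin{lemm}\label{lem:seq}
There are long exact sequences
\begin{gather}
\cdots\to K_n\to D_n\to E_n\to K_{n-1}\to D_{n-1}\to\cdots,\label{eq:S1}\\
\cdots\to Q_{n-1}^{(1)}\xrightarrow{\beta}N_n\to Q_n\to Q_{n-2}^{(1)}\xrightarrow{\beta}N_{n-1}\to\cdots,\label{eq:S2}\\
\cdots\to Q_n^{(1)}\xrightarrow{F}Q_n\to C_n\to Q_{n-1}^{(1)}\xrightarrow{F}Q_{n-1}\to\cdots,\label{eq:S3}\\
\cdots\to\bar D_{n+1}\to C_n\to E_n\to\bar D_n\to C_{n-1}\to\cdots.\label{eq:S4}
\end{gather}
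The map $\bar D_{n+1}\to C_n$ factors through $Q_n\to C_n$, and $\dim K_n=q_n+q_{n-1}$.
\end{lemm}

\begin{proof}
The sequences come from Theorem~\ref{thm:tri} and the definition of $C_{A/R}$. The map $\bar D_{n+1}\to C_n$ factors through $N_n\to C_n$, which factors through $Q_n$.

Let $S=\ell\rp$, and let $M$ be the base change of $Q_{A/R}$ to $S$. Then $\ell\Lt_A\psi^*Q_{A/R}\simeq\varphi^*M$. Since $\pi_0S=\pi_1S=\ell$, there is a triangle $\varphi^*(M_0)[1]\to\varphi^*M\to\varphi^*(M_0)$, where $\pi_n\varphi^*(M_0)=Q_n^{(1)}$. By Lemma~\ref{lem:frob}, the image of the second map on homology contains the elements $1\ot z$ for $z\in Q_n$. They span $Q_n^{(1)}$, and the dimension formula follows.
\end{proof}

Choose a presentation $B\to A$ with kernel $\fa$, and let $\fJ\subset B$ be the preimage of $J$. Then $\bar B=B/IB$ is a presentation of $\bar R\to\bar A$, with kernel $\fb=\fJ/IB$. For $x\in\fJ$, choose $y\in\fJ$ whose image in $A$ is $\delta$ of the image of $x$, and put
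\[
\rho(x)=x^p-p\,y\in\fa .
\]
The class of $\rho(x)$ in $\fa/\fn\fa$ does not depend on $y$.

\begin{defi}\label{def:ci}
The map $R\to A$ is a \textbf{PD complete intersection} if there are elements $x_1,\dots,x_r\in\fJ$ and $f_1,\dots,f_s\in\fa$ such that:
\begin{enumerate}
\item the images of $x_1,\dots,x_r,f_1,\dots,f_s$ in $\bar B$ form a regular sequence generating $\fb$;
\item $\rho(x_1),\dots,\rho(x_r),f_1,\dots,f_s$ is a regular sequence generating $\fa$.
\end{enumerate}
\end{defi}

The next proposition shows that this does not depend on the presentation.

\begin{prop}\label{prop:ci}
Suppose that $R\to A$ and $\bar R\to\bar A$ are complete intersections.
\begin{enumerate}
\item We have $Q_{n+2}\cong Q_n^{(1)}$ for $n\ge1$, and $\dim E_n=q_1+q_2$ for $n\ge3$.
\item The map $R\to A$ is a PD complete intersection if and only if $q_1=q_2=0$. In that case, $E_n=0$ for all $n\ge2$.
\end{enumerate}
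\end{prop}

\begin{proof}
We have $N_{A/R}\simeq\fib(\bar A\Lt_AL_{A/B}\to L_{\bar A/\bar B})$. Hence $N_n=0$ for $n\ge2$, while $N_1$ and $N_0$ are the kernel and cokernel of the natural map
\[
u\colon\fa/\fn\fa\to\fb/\fn\fb .
\]
By \eqref{eq:S2}, we get $Q_0=N_0$, the isomorphisms in (1), and an exact sequence
\begin{equation}\label{eq:low}
0\to Q_2\to N_0^{(1)}\xrightarrow{\beta}N_1\to Q_1\to0 .
\end{equation}
For $n\ge3$, \eqref{eq:S1} gives $E_n\cong K_{n-1}$, which has dimension $q_{n-1}+q_{n-2}=q_1+q_2$. This proves (1).

We claim that $\beta(1\ot[x])=c\,[\rho(x)]$ for $x\in\fJ$, with a constant $c\in\F_p^\times$. Let $P=\La\langle x\rangle$, and let $P\to A$ be the PD map defined by the image of $x$. By the proof of Theorem~\ref{thm:tri}, the map $\beta$ for $P$ sends $1\ot[x]$ to $\delta(x)$, viewed in
\[
\pi_1(\F_p\Lt_\La N_{P/\La})=(J_P/J_P^2)[p].
\]
Consider the ring $A'=\La[x,y]/(x^p-py)$ with the ideal $J'=(x,y)$. It maps to $P$ by $y\mapsto\delta(x)$. The complex $N$ is defined and functorial for pairs without divided powers, and
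\[
N_{A'/\La}\simeq\big(\La\,[x^p-py]\to\La x\oplus\La y\big)\simeq J'/J'^2=\La x\oplus\F_p\,y .
\]
So $\pi_1(\F_p\Lt_\La N_{A'/\La})$ is one-dimensional. It is spanned by $[x^p-py]$, and also by the $p$-torsion element $y$. Finally, the composite $A'\to P\to A$ lifts to a map $\La[x,y]\to B$ which sends $x^p-py$ to $\rho(x)$. The claim follows by naturality.

Choose $x_1,\dots,x_r\in\fJ$ giving a basis of $\coker u$, and $f_1,\dots,f_s\in\fa$ giving a basis of the image of $u$. Together they minimally generate $\fb$, so they satisfy Definition~\ref{def:ci}(1). If $\beta$ is bijective, the $\rho(x_i)$ give a basis of $\ker u$. Then the $\rho(x_i)$ and the $f_j$ minimally generate $\fa$, so they satisfy Definition~\ref{def:ci}(2).

Conversely, take elements as in Definition~\ref{def:ci}. They give bases of $\fb/\fn\fb$ and $\fa/\fn\fa$, and $u$ kills the $\rho(x_i)$ because $\rho(x_i)\in\fn\fJ$. So the $x_i$ give a basis of $\coker u$ and the $\rho(x_i)$ give a basis of $\ker u$. Hence $\beta$ is bijective. By \eqref{eq:low}, this proves the equivalence in (2).

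If $q_1=q_2=0$, then $C_2=0$ by \eqref{eq:S3}, and $E_2=0$ by \eqref{eq:S4}. The higher groups vanish by (1).
\end{proof}

\section{Rigidity}\label{sec:rigid}

We keep the setting of Section~\ref{sec:ci}. The first step needs no hypothesis on flat dimension.

\begin{prop}\label{prop:key}
If $E_n=0$ for some $n\ge1$, then $F\colon Q_{n-1}^{(1)}\to Q_{n-1}$ is bijective and $\bar D_n=0$.
\end{prop}

\begin{proof}
By \eqref{eq:S4}, the map $\bar D_{n+1}\to C_n$ is surjective. It factors through $Q_n$, so $Q_n\to C_n$ is surjective. By \eqref{eq:S3}, $F\colon Q^{(1)}_{n-1}\to Q_{n-1}$ is injective, hence bijective by finite dimensionality. Therefore $Q_{n-1}\to C_{n-1}$ is zero, and so is $\bar D_n\to C_{n-1}$. But this last map is injective, since $E_n=0$.
\end{proof}

\begin{theo}\label{thm:main}
Let $R\to A$ be a local map of noetherian local PD rings, essentially of finite type, with residue characteristic $p$. Suppose that $A$ has finite flat dimension over $R$, and that $\bar A$ has finite flat dimension over $\bar R$. The following are equivalent:
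\begin{enumerate}
\item $E_n=0$ for some $n\ge3$;
\item $E_n=0$ for all $n\ge2$;
\item $R\to A$ is a PD complete intersection.
\end{enumerate}
\end{theo}

\begin{proof}
Proposition~\ref{prop:ci} shows that (3) implies (2), and (2) implies (1). Assume that $E_n=0$ with $n\ge3$.

By Proposition~\ref{prop:key}, $F$ is bijective in degree $n-1$ and $\bar D_n=0$. By Corollary~\ref{cor:BI}, the map $\bar R\to\bar A$ is a complete intersection. In particular $\bar D_{n+1}=0$, so $C_n=0$ by \eqref{eq:S4}. By \eqref{eq:S3}, $F$ is surjective in degree $n$, hence bijective.

We may therefore apply Proposition~\ref{prop:split} with $S=\bar A\rp$ and $m=n-1$. We get $Q_{A/R}\simeq Q'\oplus Q''$, where $Q'$ has finitely many cells, of dimension at most $n-2$, and $Q''$ is $(n-1)$-connective. As a complex of $A$-modules, $A\rp$ is the Koszul complex on $p$. So $K'=\psi^*Q'$ is perfect over $A$, with no homology in degrees at least $n$. The complex $K''=\psi^*Q''$ is $(n-1)$-connective, and $n-1\ge2$. Thus the triangle \eqref{eq:T1} satisfies the hypotheses of Corollary~\ref{cor:BI}, and $R\to A$ is a complete intersection.

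Proposition~\ref{prop:ci} now gives $q_1+q_2=\dim E_n=0$, and then (3).
\end{proof}

Both hypotheses on flat dimension hold when $R$ and $\bar R$ are regular, for instance when $R$ is a field, or the Witt vectors of a perfect field with PD ideal $(p)$. We deduce the global form of Quillen's conjecture for PD rings.

\begin{coro}\label{cor:global}
Let $R\to A$ be a map of noetherian PD rings, essentially of finite type, such that $R\to A$ and $\bar R\to\bar A$ are locally of finite flat dimension. Suppose that the functor $\pi_n(-\Lt_AL^{\pd}_{A/R})$ vanishes on $A$-modules for some $n\ge3$; this holds if $L^{\pd}_{A/R}$ has finite flat dimension. Then $L^{\pd}_{A/R}$ is perfect, of flat dimension at most $1$.
\end{coro}

\begin{proof}
For a localisation map, $L$ and $N$ vanish, hence so does $L^{\pd}$ by Corollary~\ref{cor:finite}. Thus $L^{\pd}_{A/R}$ commutes with localisation. At a prime containing $p$, apply Theorem~\ref{thm:main}. At any other prime, $L^{\pd}_{A/R}$ agrees with $L_{A/R}$ by \eqref{eq:T1}, and Corollary~\ref{cor:BI} applies. So the almost perfect complex $L^{\pd}_{A/R}$ has no homology above degree $1$ at any residue field.
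\end{proof}

\section{The operad \texorpdfstring{$\Com$}{Com}}\label{sec:Com}

Let $\F$ be a field of characteristic $p$. We regard a $\Gamma(\Com)$-algebra as an augmented $\F$-algebra $A$ with divided powers on its augmentation ideal $A_+$.

We recall the following from \cite[\S\S8--9]{DFI24}. Beck modules over $A$ are left modules over the ring $V(A)=\bigoplus_{j\ge0}Af^j$, where $fA_+=0$ and $f\lambda=\lambda^pf$ for $\lambda\in\F$. Write $R_f=V(\F)$. Beck derivations are the derivations with $d\gamma_p(a)=f\,da-a^{p-1}da$, and they are represented by a module $\Om_\Gamma(A)$. For a free simplicial resolution $P_\bullet\to A$, one puts
\[
\LL_A=V(A)\ot_{V(P_\bullet)}\Om_\Gamma(P_\bullet),\qquad \HQ_n(A)=\pi_n\LL_A,\qquad \HQ^n(A;M)=\pi^n\Hom_{V(A)}(\LL_A,M).
\]

An augmented $\F$-algebra is \textbf{truncated} if $a^p=0$ for all $a\in A_+$. The free truncated algebras are the \textbf{truncated polynomial algebras} $\F[Y]/(y^p:y\in Y)$. For a truncated algebra $A$, choose a free simplicial resolution $P_\bullet$ in the category of truncated algebras, and put
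\[
\LL^{\tr}_A=A\ot_{P_\bullet}\Om_{P_\bullet/\F},\qquad Q_n(A)=\pi_n(\F\ot_A\LL^{\tr}_A)=\pi_n(P_{\bullet+}/P_{\bullet+}^2).
\]
As usual, this is independent of the resolution up to homotopy.

\begin{prop}\label{prop:indep}
For a $\Gamma(\Com)$-algebra $A$, we have $\LL_A\simeq\LL^{\tr}_A$ as complexes of $A$-modules. In particular, the $A$-modules $\HQ_n(A)$ do not depend on the divided powers, and $Q_n(A)=\pi_n(R_f\ot_{V(A)}\LL_A)$.
\end{prop}

\begin{proof}
By \eqref{eq:pres}, $P=\F\langle X\rangle$ is the truncated polynomial algebra on the $x_j$. So a free resolution of $\Gamma(\Com)$-algebras is also a free resolution of truncated algebras. The module $\Om_\Gamma(P)$ is free over $V(P)$ on the $dx$, hence free over $P$ on the $f^jdx$. Since $\delta=-\gamma_p$, we have $dx_{j+1}=-f\,dx_j+x_j^{p-1}dx_j$ in $\Om_\Gamma(P)$. The natural map $\Om_{P/\F}\to\Om_\Gamma(P)$ is therefore triangular in these bases, with diagonal entries $\pm1$. So it is an isomorphism, and it induces $A\ot_P\Om_{P/\F}\cong V(A)\ot_{V(P)}\Om_\Gamma(P)$.
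\end{proof}

\begin{theo}\label{thm:per}
For a truncated algebra $A$, there is a natural exact triangle
\begin{equation}\label{eq:trtri}
A\ot_\F(\F\ot_A\LL^{\tr}_A)^{(1)}[1]\to L_{A/\F}\to\LL^{\tr}_A,
\end{equation}
and hence a long exact sequence
\begin{equation}\label{eq:SBI}
\cdots\to Q_{n-1}(A)^{(1)}\xrightarrow{\beta}D_n(A/\F;\F)\to Q_n(A)\to Q_{n-2}(A)^{(1)}\to\cdots.
\end{equation}
In degree $1$, the map $\beta$ sends a generator $y$ to the class of the relation $y^p=0$.
\end{theo}

\begin{proof}
Let $P=\F[Y]/(y^p)$. Then $L_{P/\F}$ has homology in degrees $0$ and $1$ only. It is free on the $dy$ in degree $0$, and free on the relations $y^p$ in degree $1$. To describe $\pi_1$ naturally, let $\fa$ be the kernel of $\mathrm{Sym}(P_+)\to P$, and write $[a]$ for the linear element of $\mathrm{Sym}(P_+)$ given by $a\in P_+$. Then $L_{P/\F}$ is naturally represented by $\fa/\fa^2\to P\ot_\F P_+$.

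The element $[a]^p\in\fa/\fa^2$ is a cycle, and is additive and $p$-semilinear in $a$. It vanishes for products, because
\[
[ab]^p=([ab]-[a][b])^p+[a]^p[b]^p\in\fa^2 .
\]
We obtain a natural map $P\ot_\F(P_+/P_+^2)^{(1)}\to\pi_1L_{P/\F}$, which sends a basis to a basis. This gives a natural triangle
\[
P\ot_\F(P_+/P_+^2)^{(1)}[1]\to L_{P/\F}\to\Om_{P/\F}.
\]
Apply it to a free resolution of $A$, extend scalars to $A$, and take the realisation. The description of $\beta$ follows by naturality from the free case.
\end{proof}

We can now describe the comparison map of \cite[\S12]{DFI24}. Write $D^n(A/\F;M)$ for Andr\'e--Quillen cohomology.

\begin{theo}\label{thm:coh}
Let $A$ be a $\Gamma(\Com)$-algebra and $M$ a Beck module. Put $Q_n=Q_n(A)$ and $T^n=\Ext^n_A(\LL_A^{\tr},M)$. The comparison map factors as $\HQ^n(A;M)\to T^n\to D^n(A/\F;M)$, and there are long exact sequences
\begin{gather*}
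\cdots\to\Hom_\F(Q_{n-1}^{(1)},M)\to\HQ^n(A;M)\to T^n\to\Hom_\F(Q_n^{(1)},M)\to\cdots,\\
\cdots\to\Hom_\F(Q_{n-2}^{(1)},M)\to T^n\to D^n(A/\F;M)\to\Hom_\F(Q_{n-1}^{(1)},M)\to\cdots.
\end{gather*}
\end{theo}

\begin{proof}
The second sequence comes from \eqref{eq:trtri}. For the first, let $G$ be a free $V(A)$-module and $g\colon G\to M$ an $A$-linear map. The map $z\mapsto g(fz)-f\,g(z)$ is $p$-semilinear and kills $A_+G$. This defines the third arrow in a natural sequence
\[
0\to\Hom_{V(A)}(G,M)\to\Hom_A(G,M)\to\Hom_\F\big((\F\ot_AG)^{(1)},M\big)\to0 .
\]
It is exact on the left and in the middle by definition. It is exact on the right because, for a generator $e$ of $G$, the values $g(f^je)$ can be chosen recursively. Apply it to $\LL_A$ and use Proposition~\ref{prop:indep}. The composite $\HQ^n(A;M)\to D^n(A/\F;M)$ is induced by viewing Beck derivations as derivations, so it is the comparison map.
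\end{proof}

\section{Rigidity for \texorpdfstring{$\Gamma(\Com)$}{Gamma(Com)}-algebras}\label{sec:Comrigid}

Finitely presented $\Gamma(\Com)$-algebras need not be noetherian. The next lemma gets around this.

\begin{lemm}\label{lem:fp}
The underlying augmented algebra of a finitely presented $\Gamma(\Com)$-algebra has the form $A_0\ot_\F T$, where $A_0$ is a finite dimensional truncated algebra and $T$ is a truncated polynomial algebra.
\end{lemm}

\begin{proof}
Write the algebra as $P/\fa$, where $P=\F\langle x_1,\dots,x_r\rangle$ and $\fa$ is the PD ideal generated by $g_1,\dots,g_s\in P_+$. As an ideal, $\fa$ is generated by the $\delta^j(g_k)$. Order the variables $x_{i,j}=\delta^j(x_i)$ first by their \emph{level} $j$, then by $i$. Let $P^{\le N}$ be the finite dimensional subalgebra generated by the variables of level at most $N$. By \eqref{eq:delta}, $\delta$ kills monomials of degree at least $2$. So if $g\in P^{\le N}_+$ has linear part $\sum\lambda_{ij}x_{i,j}$, then
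\begin{equation}\label{eq:lin}
\delta(g)\in\sum\lambda_{ij}^p\,x_{i,j+1}+(P^{\le N}_+)^2 .
\end{equation}

The \emph{leading variable} of $g$ is the largest one in its linear part. Suppose that $g_k$ and $g_l$, with $k\ne l$, have leading variables $x_{i,j}$ and $x_{i,j'}$ with $j\ge j'$. Subtracting a scalar multiple of $\delta^{j-j'}(g_l)$ from $g_k$ lowers or removes its leading variable, and does not change $\fa$. After finitely many steps, the $g_k$ with non-zero linear part have leading variables $x_{i(k),j(k)}$ with distinct $i(k)$. Choose $N$ such that all the $g_k$ lie in $P^{\le N}$.

By \eqref{eq:lin} and induction, $\delta^j(g_k)$ lies in $P^{\le N}$ if $g_k$ has zero linear part, or if $j(k)+j\le N$. Otherwise, it is a non-zero multiple of $x_{i(k),j(k)+j}$ plus a polynomial in smaller variables. Taking these last elements as new variables is a triangular automorphism of the truncated polynomial algebra $P$, which fixes $P^{\le N}$. In the new variables, $\fa$ is generated by an ideal of $P^{\le N}$ and by some of the variables of level greater than $N$. The lemma follows.
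\end{proof}

\begin{theo}\label{thm:Comrigid}
For a finitely presented $\Gamma(\Com)$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\HQ^n(A;M)=0$ for all Beck modules $M$ and all $n\ge2$;
\item for some $n\ge2$, $\HQ^n(A;M)=0$ for all Beck modules $M$;
\item $Q_n(A)=0$ for some $n\ge1$;
\item the underlying augmented algebra of $A$ is a truncated polynomial algebra.
\end{enumerate}
\end{theo}

\begin{proof}
If (4) holds, then $\LL_A^{\tr}$ is a free module in degree $0$, and Theorem~\ref{thm:coh} gives (1). Clearly (1) implies (2). If (2) holds, embed $Q_n(A)$ in an injective left $R_f$-module $M$, and regard $M$ as a Beck module through $V(A)\to R_f$. Then $\HQ^n(A;M)=\Hom_{R_f}(Q_n(A),M)$, which gives (3).

Assume (3), and write $A=A_0\ot T$ as in Lemma~\ref{lem:fp}. Tensoring a resolution of $A_0$ with $T$ shows that $Q_m(A)=Q_m(A_0)$ for $m\ge1$. It suffices to show that $A_0$ is a truncated polynomial algebra. Put $Q_m=Q_m(A_0)$ and $q_m=\dim Q_m$. These dimensions are finite by \eqref{eq:SBI}, so $\LL^{\tr}_{A_0}$ is almost perfect by \eqref{eq:trtri}. Choose a presentation $A_0=\F[y_1,\dots,y_e]_{\fn}/\fa$ with $\fn=(y_1,\dots,y_e)$ and $\fa\subset\fn^2$.

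Suppose that $n\ge2$. The first term of \eqref{eq:trtri} is the sum of the complexes $A_0\ot Q_i^{(1)}[i+1]$. Let $K'$ be the sum of those with $i\le n-2$, and $K''$ the sum of the others. Corollary~\ref{cor:BI} shows that $A_0$ is a complete intersection. As $A_0$ is artinian, both $D_0(A_0/\F;\F)$ and $D_1(A_0/\F;\F)=\fa/\fn\fa$ have dimension $e$. Now \eqref{eq:SBI} gives $q_0=e$, the equalities $q_{m+2}=q_m$ for $m\ge1$, and an exact sequence
\[
0\to Q_2\to Q_0^{(1)}\xrightarrow{\beta}\fa/\fn\fa\to Q_1\to0 .
\]
Hence all the $q_m$ with $m\ge1$ are equal, and so they are zero.

In all cases, we have found that $Q_1=0$. So $\beta\colon Q_0^{(1)}\to\fa/\fn\fa$ is surjective. By Theorem~\ref{thm:per} and Nakayama's lemma, $\fa=(y_1^p,\dots,y_e^p)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}[Truncations below $p$]
Let $A=\F[x]/(x^a)$ with $2\le a<p$, with any divided powers on $(x)$. The relation $x^p$ is not minimal, so $\beta=0$ in \eqref{eq:SBI}, and $Q_n(A)\cong\F$ for every $n\ge0$. Thus the Quillen cohomology of this hypersurface is non-zero in every degree, although its Andr\'e--Quillen cohomology vanishes above degree $1$.
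\end{ex}

\begin{ex}[The canonical divided powers on $(p)$]
Consider the map from $R=(\La,0)$ to $A=(\La,(p))$. Here $L_{A/R}=0$ and $N_{A/R}\simeq L_{\F_p/\La}[-1]\simeq\F_p$. By \eqref{eq:S2}, $Q_n$ is $\F_p$ for even $n\ge0$ and is zero otherwise. Since $A\rp\simeq\F_p$, the homology of $\psi^*Q_{A/R}$ is given by the $Q_n$. By \eqref{eq:T1},
\[
\pi_nL^{\pd}_{A/R}\cong
\begin{cases}
\F_p&\text{if $n\ge1$ is odd},\\
0&\text{otherwise}.
\end{cases}
\]
\end{ex}

\begin{ex}[Rigidity fails in degree $2$]
Let $R=\La[\varpi]/(\varpi^{p-1}-p)$. This discrete valuation ring has ramification index $p-1$, so $I=(\varpi)$ has divided powers \cite[3.2]{BO78}, with $\delta(\varpi)=\varpi$. Let $A=(\F_p,0)$. Both $R\to A$ and $\bar R\to\bar A$ are complete intersections. We have $\bar D_n=0$ for all $n$, while $N_n$ is $\F_p$ for $n=1$ and zero otherwise. So $Q_n$ is $\F_p$ for odd $n\ge1$ and zero otherwise, and Proposition~\ref{prop:ci} gives $\dim E_n=1$ for all $n\ge3$.

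On the other hand, $Q_{A/\La}=0$ by Corollary~\ref{cor:finite}. Hence $Q_1\cong\pi_0Q_{R/\La}=I/I^2$, with $F$ induced by $\delta$. So $F$ is bijective on $Q_1$, and \eqref{eq:S3} and \eqref{eq:S4} give $E_0=E_1=E_2=0$. The bound $n\ge3$ in Theorem~\ref{thm:main} is therefore optimal for every $p$.
\end{ex}

\begin{ex}[The hypothesis on $\bar R\to\bar A$]
Let $R=(\F[t]/(t^p),0)$, and let $A$ be the same ring with divided powers on $(t)$. The map $R\to A$ is flat, but $\bar R\to\bar A$ has infinite flat dimension. We have $Q_{R/\F}=0$, so $Q_{A/R}\simeq Q_{A/\F}$. As $\F\to A$ is a PD complete intersection, $q_0=1$ and $q_n=0$ for $n\ge1$. Since $L_{A/R}=0$, Lemma~\ref{lem:seq} shows that $E_n$ is one-dimensional for $n=1,2$ and zero otherwise. So condition (1) of Theorem~\ref{thm:main} holds, while (2) and (3) fail.
\end{ex}

\end{document}
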